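# The Growth of a Trapped Bose–Einstein Condensate from the Many-Body Master Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the condensate growth model of Lee and Gardiner at the level of its master equation, keeping every level of an anisotropic harmonic trap, the oscillator matrix elements and all number fluctuations. For any positive scattering strength, we prove that the initiation time is bounded above and below independently of the size of the system. The condensate then reaches equilibrium exponentially, at a size-independent rate. For fast scattering the whole growth curve is given by a quadrature, with an error bound that survives the thermodynamic limit. We also show that in this model a spectrum bounded by $E^{-5/3}$, or by any power shallower than $E^{-2}$, cannot initiate the condensate.

## I. Introduction

The simple growth equation of quantum kinetic theory [1] describes a single level fed by a supersaturated vapor. Starting from a few atoms, it needs a time proportional to the logarithm of the atom number to make a condensate. Lee and Gardiner [2] added the low excited levels and the scattering between them. Their numerical solutions show a sharp initiation after a few collision times, followed by growth resembling that of the simple equation. At initiation they found a spectrum $E^{-1.61}$, which they compared with Svistunov's $E^{-5/3}$.

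Those calculations assume ergodicity, neglect fluctuations, use estimated rates, and treat systems of particular sizes. Later kinetic calculations [3,4] let the vapor evolve, but are also ergodic and numerical. They do not decide whether a bath can initiate a condensate in a time that stays finite in the thermodynamic limit. For a homogeneous gas it cannot [5,6]. The theorems on finite-time condensation for the quantum Boltzmann equation [7–9] concern a homogeneous, isotropic gas without fluctuations, driven by its own collisions.

This paper settles the question for the trapped gas, using the many-body master equation. It also derives the initiation time and the growth curve in closed form when scattering is fast. To our knowledge, these are the first bounds on growth from this master equation that are uniform in the atom number.

The mechanism is specific to the trap. Low-lying wavefunctions overlap strongly, so each atom at a small energy $E$ stimulates the growth of all much lower levels at a rate at least of order $1/E$. The time needed to descend through all energy scales is therefore finite.

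## II. Model for the Growth

### A. The system

The condensate band exchanges atoms and energy with a stationary vapor of temperature $T$ and chemical potential $\mu>0$. Energies are in units of $k_BT$, measured from the bare ground level. Put
$$h_i=\hbar\omega_i/k_BT,\qquad h=(h_1h_2h_3)^{1/3},\qquad \Omega=h^{-3}.$$
The Cartesian oscillator state $k=(k_1,k_2,k_3)$ has axial energies $I_k=(h_1k_1,h_2k_2,h_3k_3)$, whose sum is $x_k$. The band consists of the states with $x_k\le X$, where $X>2\mu$.

The thermodynamic limit is $h\to0$, with the frequency ratios and all other parameters fixed. Atom numbers then scale as $\Omega$.

### B. Notation

A configuration is a list $n=(n_k)$ of occupations, with total $N$. We write
$$\langle\varphi\rangle=\frac1\Omega\sum_k\varphi_k,\qquad \nu=\frac N\Omega,\qquad \nu_\eta=\frac1\Omega\sum_{x_k\le\eta}n_k .$$
Thus $\nu_0=n_0/\Omega$ measures the condensate. The symbol $\langle\varphi\rangle_{>\eta}$ restricts the sum to $x_k>\eta$, and $\mathbb E$ is the statistical average. Integrals $\int d^3I$ run over $I_i\ge0$, $x=I_1+I_2+I_3\le X$.

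For $y\le X$, the number $G_y$ of levels with $x_k\le y$ satisfies
$$y^3\Omega/6\le G_y\le C(y+h)^3\Omega .$$
Excited levels have $x_k\ge ch$, and so $\langle x^{-2}\rangle_{>0}\le C$.

Here and below, $c$ and $C$ are positive constants independent of $h$. An error $o(1)$ vanishes as $h\to0$ with the other parameters fixed, uniformly in time and in the state. "With high probability" means with probability $1-o(1)$.

### C. Mean-field effects

We use the level compression of [2]. Level $k$ has energy $\mu_C+\epsilon_k$, where
$$\epsilon_k=\max\{x_k/2,\;x_k-\mu_C\},\qquad q_k=e^{-\epsilon_k}.\tag{1}$$
At fugacity $z\le1$ relative to the lowest level, the thermal occupations and their scaled total are
$$f_k(z)=\frac{zq_k}{1-zq_k},\qquad D(z,\mu_C)=\int f(z)\,d^3I .\tag{2}$$
The unshifted band saturates at $\nu_c=D(1,0)$.

As in the master equation of [10], the shift is a function of $N$. We set $\mu_C=0$ for $\nu\le\nu_c$, and otherwise determine it from
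$$A\mu_C^{5/2}+D(1,\mu_C)=\nu,\qquad A=\frac{2^{5/2}\hbar}{15a\sqrt{mk_BT}},\tag{3}$$
where $a$ is the scattering length and $m$ the atomic mass. This is the Thomas–Fermi shift of the condensate that $N$ atoms hold in internal equilibrium.

That equilibrium is specified by the unique $z^*\le1$ and $\nu_0^*\ge0$ with
$$\nu_0^*+D(z^*,\mu_C)=\nu,\qquad (1-z^*)\nu_0^*=0 .\tag{4}$$
Its occupations are $n_0^*=\Omega\nu_0^*$ and $n_k^*=f_k(z^*)$ for $k\neq0$. Full equilibrium occurs at $\nu=\nu_f$, where $\mu_C=\mu$ and $\nu_0^*=\nu_{0,f}=A\mu^{5/2}$.

Since $x^{-2}$ is integrable, $\partial_zD$ lies between positive constants. So does the derivative of the left side of (3) on bounded intervals. Hence $z^*$, $\nu_0^*$ and $\mu_C$ are Lipschitz in $\nu$, and $\mu_C$ has slope bounded below for $\nu>\nu_c$.

### D. Scattering processes

For $k\ne l$ and $x_k\le x_l$, put $\Delta=\epsilon_l-\epsilon_k$. The vapor transfers atoms at the rates
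$$l\to k:\ \ \gamma_{kl}\,n_l(1+n_k),\qquad k\to l:\ \ \gamma_{kl}\,e^{-\Delta}\,n_k(1+n_l).\tag{5}$$
For $\gamma_{kl}=\gamma_{lk}$ we take the golden-rule rate, with the $1/|\mathbf K|$ kernel used in stochastic Gross–Pitaevskii theory [11,12]:
$$\gamma_{kl}=\frac{4a^2k_BT}{\pi^2\hbar}\,B(\Delta)\int\frac{d^3\mathbf K}{|\mathbf K|}\,\big|\langle k|e^{i\mathbf K\cdot\mathbf r}|l\rangle\big|^2 .\tag{6}$$
Here $B(\Delta)=\int_X^\infty F(E)[1+F(E+\Delta)]\,dE$, with $F(E)=(e^{E-\mu}-1)^{-1}$. We use only that $B$ lies between positive constants.

The scale of these rates is $\lambda=8m(ak_BT)^2/\pi^2\hbar^3$. We treat $\lambda$ as adjustable, as [2] does with its factor $\Gamma(T)$, and choose the time unit so that $\lambda\ge1$. Constants are independent of $\lambda$, except in Theorems 1 and 3 and their proofs.

**Lemma 1.** For $k\neq l$,
$$\frac{c\lambda}{\Omega(x_k+x_l)^2}\le\gamma_{kl}\le C\lambda h,\tag{7}$$
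and for every $k$,
$$\sum_{l:\,x_l\le y}\gamma_{kl}\le C\lambda(y+h),\qquad \sum_l\gamma_{kl}^{4/3}\le C\lambda^{4/3}h .\tag{8}$$

*Proof.* Along axis $i$, let $u=\hbar K_i^2/2m\omega_i$. For $j\le j'$, the squared one-dimensional matrix element is [13]
$$\Pi_{jj'}(u)=\frac{j!}{j'!}\,u^{j'-j}e^{-u}\big[L_j^{(j'-j)}(u)\big]^2 .$$
By Laguerre orthogonality and the three-term recurrence, this is a probability density in $u$ with mean $j+j'+1$. By unitarity, $\sum_{j'}\Pi_{jj'}(u)=1$.

Let $u_i$ be independent with densities $\Pi_{k_il_i}$. Put $s_i=h_iu_i$ and $s=s_1+s_2+s_3$. Changing variables in (6) gives
$$\gamma_{kl}=\frac{\lambda B}{\Omega}\;\overline{(s_1s_2s_3\,s)^{-1/2}},$$
where the bar averages over the $u_i$.

Since $s_1s_2s_3\le s^3$, Jensen's inequality bounds this average below by
$$\bar s^{-2}=(x_k+x_l+h_1+h_2+h_3)^{-2}.$$
This proves the lower bound, because $x_k+x_l\ge ch$.

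The same inequality $s_1s_2s_3\le s^3$ gives
$$\gamma_{kl}\le C\lambda h\prod_i\beta_{k_il_i},\qquad \beta_{jj'}=\int_0^\infty u^{-2/3}\,\Pi_{jj'}\,du .$$
As $\Pi\le1$, we have $\beta\le4$, which completes (7). For $p=1$ or $4/3$, Jensen's inequality and unitarity give
$$\sum_{j'<L}\beta_{jj'}^{\,p}\le\int_0^Lu^{-2p/3}du+L\cdot L^{-2p/3}\le CL^{1-2p/3}.$$
Multiplying over the three axes, with $L\le C(y+h)/h$, proves (8). ∎

### E. Growth processes

An atom enters level $k$ from the vapor at rate $w_k(1+n_k)$. Here $w_k=w(I_k,\mu_C)$, and $w$ may be any positive Lipschitz function. It plays the role of $2W^{++}$ in [2], and $w_0$ that of $2W^+$.

To keep the state space finite, gains stop at a ceiling $N=\lfloor\nu_{\max}\Omega\rfloor$, with any fixed $\nu_{\max}>\nu_f$.

Loss rates are fixed by detailed balance with respect to
$$\pi(n)\propto e^{\Phi(N)}g_N(n),\qquad g_N=\prod_{k\ne0}(1-q_k)q_k^{n_k},\qquad \Phi(N)=\sum_{j=1}^N[\mu-\mu_C(j/\Omega)] .\tag{9}$$
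The rates (5) also satisfy this balance. Both $\pi$ and $g_N$ are at least $e^{-C\Omega}$.

Expanding $\ln(1-q_k)$, with the remainder controlled by $\langle x^{-2}\rangle_{>0}\le C$, gives the loss rate from level $k$:
$$w_kn_k\exp\big[\epsilon_k+\mu_C-\mu+R+O(1/\Omega)\big],\qquad R=\langle\psi\,(n-n^*)\rangle_{>0}.\tag{10}$$
The coefficient $\psi_k=\Omega[\epsilon_k(N)-\epsilon_k(N-1)]$ is bounded and vanishes for $\nu\le\nu_c$.

Apart from $R$, this is the loss rate of [2]. The term $R$ accounts for the work done in shifting the occupied levels. It vanishes before saturation and in internal equilibrium.

### F. Approximations

These rates define a finite Markov chain. We denote its transition rates by $r(n,n')$ and its generator by $\mathcal L$. The following assumptions of [2] remain.

i) The vapor is undepleted.

ii) Excitations are particle-like, the master equation is diagonal in the occupations, and the rates use bare wavefunctions.

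iii) Collisions involving two band atoms are omitted, except in the last part of Theorem 2.

We do not assume ergodicity, factorization of averages, isotropic scattering rates, or $W^{++}=W^+$.

## III. Solutions of the Master Equation

### A. Results

The first result holds for every scattering strength.

**Theorem 1.** There are constants $b,t_1,\kappa,C>0$, independent of $h$, with the following properties.

(a) From any initial configuration, and for each $t\ge t_1$, we have $\nu_0(t)\ge b$ with high probability.

(b) From any initial configuration, and for all $t\ge0$,
$$\mathbb E\,|\nu_0(t)-\nu_{0,f}|\le Ce^{-\kappa t}+o(1).\tag{11}$$

(c) If initially $\langle(1+n)^4\rangle\le Q_0$, there is $t_0>0$, independent of $h$, such that with high probability $n_0(t)\le(2Q_0\Omega)^{1/4}$ for all $t\le t_0$.

The condition in (c) holds for an empty band, and with high probability for a thermal band of fixed fugacity below one. For such states the condensate is absent until $t_0$ and present by $t_1$, however large the system.

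For fast scattering we obtain the curve itself. Define
$$v(\nu)=\big(1-z^*e^{\mu_C-\mu}\big)\Big[w_0\nu_0^*+\int w\,[1+f(z^*)]\,d^3I\Big].\tag{12}$$
By Sec. II C, $v$ is Lipschitz and $(\nu-\nu_f)v(\nu)\le-c(\nu-\nu_f)^2$. Let $\bar\nu$ solve $d\bar\nu/dt=v(\bar\nu)$ with $\bar\nu(0)=\nu(0)$.

**Theorem 2.** For every $\tau>0$ and every initial configuration,
$$\int_0^\tau\mathbb E\,\big|\nu_0(t)-\nu_0^*(\bar\nu(t))\big|\,dt\le C_\tau\lambda^{-1/8}+o(1).\tag{13}$$
Suppose further number-conserving transitions, such as collisions within the band, are added with arbitrary rates in detailed balance with $\pi$. Then (13) holds with $\nu_0(t)$ replaced by $\nu_\eta(t)$, where $\eta=\lambda^{-1/8}$.

The last result concerns the spectrum during initiation.

**Theorem 3.** Under the initial condition of Theorem 1(c), for every $\theta<2$ and all small $h$,
$$\sup_{t\le t_1}\ \max_{k\ne0}\ x_k^\theta\,\mathbb E\,n_k(t)\ \ge\ c\ln(1/h).$$

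### B. The growth equation

Suppose the band starts unsaturated, and let $z_0=z^*(\nu(0))$. The limiting curve of Theorem 2 has no condensate until
$$t_i=\int_{z_0}^1\frac{\partial_zD(z,0)\,dz}{(1-ze^{-\mu})\int w\,[1+f(z)]\,d^3I},\tag{14}$$
where $w$ and $f$ are taken at $\mu_C=0$. This is the time needed to saturate the band. It involves neither the scattering rate nor an initial seed.

After $t_i$, write $\nu_0$ for the limiting curve. Then $\mu_C=(\nu_0/A)^{2/5}$, and (3) and (12) give
$$\Big[1+D'\,\frac{d\mu_C}{d\nu_0}\Big]\frac{d\nu_0}{dt}=\big(1-e^{\mu_C-\mu}\big)\,(w_0\nu_0+S),\tag{15}$$
with
$$S=\int w\,[1+f(1)]\,d^3I,\qquad D'=\partial_{\mu_C}D(1,\mu_C).$$
Equation (15) is separable, and differs from the simple growth equation in two ways.

i) The single spontaneous term is replaced by an extensive source, proportional to $S$. It represents atoms captured by excited levels and then scattered down.

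ii) The factor on the left accounts for atoms diverted to the excited levels as these are compressed.

Both corrections become small once the condensate outnumbers the rest of the band. This explains why the late growth in [2] follows the simple equation. Near initiation, however, they dominate:
$$\nu_0\simeq A\Big[\frac{(1-e^{-\mu})\,S}{D'}\,(t-t_i)\Big]^{5/2},$$
with $S$ and $D'$ taken at $\mu_C=0$. The final relaxation rate is
$$\frac{w_0\nu_{0,f}+S}{5\nu_{0,f}/2\mu+D'},$$
with the coefficients taken at $\mu_C=\mu$.

## IV. Derivation of the Results

By (7) and (8), the total jump rate is at most $C\lambda h\Omega^2$. Suppose a function $U$ changes by $O(1/\Omega)$ in each jump. Then the martingale $U(t)-U(0)-\int_0^t\mathcal LU$ has variance $O(\lambda ht)$. By Doob's inequality it tends to zero in probability, uniformly on bounded time intervals. We call this the *noise estimate*.

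Throughout, $\eta\le\min\{X,1/2\}$.

### A. Transport through the lowest levels

We first show that atoms cannot remain in low excited levels.

**Lemma 2.** For $\eta,\tau>0$ and any initial configuration,
$$\int_0^\tau(\nu_\eta-\nu_0)\,dt\le C\eta\,\big[\tau+\lambda^{-1}\ln(1/\eta)\big],\tag{16}$$
both in the mean and with high probability.

*Proof.* For $0<y\le\eta/2$, let $N_y=\Omega\nu_y$ and $M=N_y+G_y$. Define
$$F_y=\sum_{j=0}^{N_y-1}\frac1{G_y+j}.$$
The lower bound on $G_y$ gives $0\le F_y\le C\ln(1/y)$. An atom entering the levels $x_k\le y$ raises $F_y$ by $1/M$, and one leaving them lowers it by $1/(M-1)$.

Consider a pair with $x_k\le y<x_l$. Its contribution to $\mathcal LF_y$ is $\gamma_{kl}$ times
$$\frac{n_l(1+n_k)}M-e^{-\Delta}\frac{n_k(1+n_l)}{M-1}
=(1-e^{-\Delta})\frac{n_l(1+n_k)}{M}+e^{-\Delta}\frac{n_l(M-1-n_k)}{M(M-1)}-e^{-\Delta}\frac{n_k}{M-1}.$$
If $M=1$, only the first term on the left is present, and the bounds below still hold.

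The middle term on the right is nonnegative, since $n_k\le N_y\le M-1$. By (8), the last term sums to at least $-C\lambda$. Exchange with the vapor contributes at least $-C$.

For $x_l\ge2y$ we have $\Delta\ge x_l/4$, so (7) gives $\gamma_{kl}(1-e^{-\Delta})\ge c\lambda/\Omega x_l$. The weights $(1+n_k)/M$ sum to one over $x_k\le y$. Therefore
$$\mathcal LF_y\ge\frac{c\lambda}\Omega\sum_{x_l\ge2y}\frac{n_l}{x_l}-C\lambda .$$

Now put $\mathcal F=\int_\delta^{\eta/2}F_y\,dy$, with $0\le\delta<\eta/4$. Integration over $y$ cancels the factor $1/x_l$:
$$\mathcal L\mathcal F\ge c\lambda(\nu_\eta-\nu_{4\delta})-C\lambda\eta,\qquad 0\le\mathcal F\le C\eta\ln(1/\eta).$$
Taking $\delta=0$ and integrating in time proves (16) in the mean.

For fixed $\delta>0$, the jumps of $\mathcal F$ are $O(1/\Omega)$. The noise estimate then gives (16) for $\nu_\eta-\nu_{4\delta}$ with high probability. By the result in the mean, the probability that $\int_0^\tau(\nu_{4\delta}-\nu_0)\,dt$ exceeds $\eta\tau$ tends to zero with $\delta$, uniformly in $h$. Let $h\to0$ and then $\delta\to0$. ∎

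### B. Entropy production

For a distribution $P$ on configurations, define
$$H=\frac1\Omega\sum_nP\ln\frac P\pi,\qquad 
\mathcal E=\frac1\Omega\sum_{\{n,n'\}}\Big(\sqrt{P(n)r(n,n')}-\sqrt{P(n')r(n',n)}\Big)^2 .$$
We need three standard facts about reversible chains [14].

i) Along the evolution, $\dot H\le-4\mathcal E$. Since $0\le H\le C$, it follows that $\int_0^\infty\mathcal E\,dt\le C$.

ii) If $\alpha(n,n')=-\alpha(n',n)$, the Cauchy–Schwarz inequality gives
$$\Big|\mathbb E\sum_{n'}r\alpha\Big|^2\le2\Omega\,\mathcal E\;\mathbb E\sum_{n'}r\alpha^2 .\tag{17}$$

iii) If $\mathbb E_PU\le\mathcal E(P)$ for every $P$, the Feynman–Kac formula gives $\mathbb E_\pi\exp(\Omega\int_0^\tau U\,dt)\le1$. Because $\pi\ge e^{-C\Omega}$, from any configuration we then have $\int_0^\tau U\,dt\le C$ with probability at least $1-e^{-\Omega}$.

### C. Internal equilibration of the band

We measure the distance from internal equilibrium by
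$$\Theta_\eta=|\nu_\eta-\nu_0^*|+\sum_{\varphi\in\{w,\;we^{\epsilon},\;\psi\}}\big|\langle\varphi\,(n-n^*)\rangle_{>\eta}\big| .$$
This quantity is bounded.

**Lemma 3.** For every distribution $P$ and every $\eta>0$, with $d=(\mathcal E/\lambda)^{1/2}$,
$$\mathbb E\,\Theta_\eta\le C(\eta+d/\eta^3)+o(1).\tag{18}$$

*Proof.* Put
$$Z=\langle q(1+n)\rangle,\qquad z=\nu/Z,\qquad \rho_k=n_k-zq_k(1+n_k).$$
Here $c\le Z\le C$. Let $\xi_k$ be bounded functions of $N$ and $z$, uniformly Lipschitz in $z$, and put $Y=\langle\xi\rho\rangle$. We claim that
$$\mathbb E|Y|\le Cd\,\sup|\xi|+o(1).\tag{19}$$

For either ordering of the levels, the rate of $l\to k$ is $\tilde\gamma_{kl}q_kn_l(1+n_k)$. The coefficient $\tilde\gamma_{kl}=\gamma_{kl}/\max(q_k,q_l)$ is symmetric and at least $c\lambda/\Omega$.

Set $\zeta_k=\xi_k\tanh(\Omega^{1/2}Y)/Z$. This changes by $O(\Omega^{-1/2})$ in a scattering event. Let $\bar\zeta$ be the mean of its values before and after the event. On the transition $l\to k$, take
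$$\alpha=\frac{\bar\zeta_l-\bar\zeta_k}{\Omega^2\,\tilde\gamma_{kl}},$$
and take $\alpha=0$ on gains and losses. Then
$$\sum r\alpha=Y\tanh(\Omega^{1/2}Y)+o(1)=|Y|+o(1),\qquad \sum r\alpha^2\le\frac{C\sup\xi^2}{\lambda\Omega}.$$
So (17) proves (19).

We apply (19) three times, writing $\hat z=\min(z,1)$.

i) Take $\xi=\mathbf 1_{x\le\eta/4}$. If $z>e^{\eta/4}$, each of these levels has $zq_k\ge1$ and hence $\rho_k\le-1$. Then $|Y|\ge c\eta^3$. This event therefore has probability at most $Cd/\eta^3+o(1)$.

ii) Let $\varphi_k$ be bounded and depend on the configuration only through $N$. Take
$$\xi=\frac{\varphi\,\mathbf 1_{x>\eta}}{1-q\min(z,e^{\eta/4})},\qquad |\xi|\le C/\eta .$$
When $z\le e^{\eta/4}$, we have $Y=\langle\varphi\,(n-f(z))\rangle_{>\eta}$. In this range $\partial_zf\le C/x^2$, so replacing $z$ by $\hat z$ costs at most $C\eta$. Together with i), this gives
$$\mathbb E\big|\langle\varphi\,(n-f(\hat z))\rangle_{>\eta}\big|\le C(\eta+d/\eta^3)+o(1).\tag{20}$$
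The choice $\varphi=1$ shows that $\mathbb E|\nu_\eta+D(\hat z,\mu_C)-\nu|$ obeys the same bound.

iii) Take $\xi=\mathbf 1_{x\le\eta}$. For $z\le1$ we have $Y\ge(1-z)\nu_\eta-C(\eta+h)^3$. Since
$$\min(\nu_\eta,1-\hat z)\le\eta+(1-\hat z)\nu_\eta/\eta,$$
the mean of this minimum also obeys the bound in (20).

Moving the point $(\hat z,\nu_\eta)$ by that minimum puts it on one of the segments $\nu_\eta=0$ or $\hat z=1$. Along their union, $\nu_\eta+D$ increases at a rate between positive constants. Comparison with (4) yields
$$|\hat z-z^*|+|\nu_\eta-\nu_0^*|\le C\big[\,|\nu_\eta+D(\hat z,\mu_C)-\nu|+\min(\nu_\eta,1-\hat z)\big].$$
We may therefore replace $\hat z$ by $z^*$ in (20), and (18) follows. ∎

### D. The fast-scattering limit

Below the ceiling, (10) gives
$$\mathcal L\nu=\langle w(1+n)\rangle-e^{\mu_C-\mu+R}\langle we^\epsilon n\rangle+o(1).$$
At $n=n^*$ this equals $v(\nu)+o(1)$. More generally, for $\eta\ge0$,
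$$|\mathcal L\nu-v(\nu)|\le C(\Theta_\eta+\eta)+o(1).\tag{21}$$

To see this, note that the levels above $\eta$ are controlled by the definition of $\Theta_\eta$. Below $\eta$, both $w$ and $we^\epsilon$ equal $w_0+O(\eta)$, and the excited part of $n^*$ contributes $O(\eta^2)$.

It remains to bound the part of $R$ involving $n_k$ with $x_k\le\eta$. By (1), $\psi$ vanishes on these levels unless $\mu_C\le\eta/2+o(1)$. In that case $\nu_0^*\le C\eta+o(1)$, so this part is at most $C\nu_\eta\le C(\Theta_\eta+\eta)+o(1)$. This proves (21).

*Proof of Theorem 2.* We may assume $\lambda$ is large. Put $\eta=\lambda^{-1/8}$ and $J=[(\nu-\bar\nu)^2+1/\Omega]^{1/2}$.

Only gains and losses change $\nu$, and their total rate is $O(\Omega)$. Taylor expansion and (21) give
$$\frac d{dt}\mathbb EJ\le C\,\mathbb EJ+C(\mathbb E\Theta_\eta+\eta)+o(1).$$
At the ceiling $\nu\ge\bar\nu$, so suppressing the gains preserves this inequality.

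Lemma 3 and $\int_0^\infty\mathcal E\,dt\le C$ give
$$\int_0^\tau\mathbb E\Theta_\eta\,dt\le C_\tau\big(\eta+\lambda^{-1/2}\eta^{-3}\big)+o(1)=2C_\tau\lambda^{-1/8}+o(1).$$
Gronwall's inequality gives a bound of the same form for $\mathbb EJ$. Since $|\nu_\eta-\nu_0^*(\bar\nu)|\le\Theta_\eta+CJ$, we obtain (13) with $\nu_\eta$ in place of $\nu_0$.

Additional number-conserving reversible transitions increase $\mathcal E$ and leave $\mathcal L\nu$ unchanged, so this argument covers them. In their absence, Lemma 2 replaces $\nu_\eta$ by $\nu_0$. ∎

### E. Initiation

*Proof of Theorem 1(a).* Let $\Psi=(\nu-\nu_f)^2$. By (21) and the sign property of $v$,
$$\mathcal L\Psi\le-c\Psi+C(\Theta_\eta+\eta)^2+o(1).$$
This also holds at the ceiling, where gains would increase $\Psi$.

Equation (17), with $\alpha=\Psi(n')-\Psi(n)$, gives $|\mathbb E\mathcal L\Psi|^2\le C\mathcal E(\mathbb E\Psi+\Omega^{-2})$. Hence, for every $P$ and $\eta\ge0$,
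$$\mathbb E\Psi\le C\big[\mathcal E+\mathbb E(\Theta_\eta+\eta)^2\big]+o(1).\tag{22}$$

By boundedness, $(\nu_0-\nu_{0,f})^2\le C[\Theta_\eta+(\nu_\eta-\nu_0)+\Psi]$. Combining (18) and (22), for fixed $\eta>0$ and small $h$ we obtain
$$\mathbb E(\nu_0-\nu_{0,f})^2\le C_1\big[\eta+\eta^{-7}\mathcal E+\mathbb E(\nu_\eta-\nu_0)\big].$$
Apply fact iii) of Sec. IV B to
$$U=\eta^7\big[(\nu_0-\nu_{0,f})^2/C_1-\eta-(\nu_\eta-\nu_0)\big],$$
and use Lemma 2. With high probability,
$$\int_0^\tau(\nu_0-\nu_{0,f})^2\,dt\le C(\eta^{-7}+\eta\tau).$$
Choose first $\eta$ small and then $\tau=t_1$ large, so that the right side is below $t_1\nu_{0,f}^2/4$. Then $\nu_0$ exceeds $\nu_{0,f}/2$ at some time before $t_1$.

Equations (5), (8) and (10) give
$$\mathcal L\nu_0\ge-C_2\nu_0 .\tag{23}$$
The noise estimate, applied to $e^{C_2t}\nu_0$, shows that with high probability
$$\nu_0(t_1)\ge b=\tfrac14\nu_{0,f}\,e^{-C_2t_1}.$$
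This is uniform in the initial configuration. Restarting at time $t-t_1$ proves (a). ∎

*Proof of Theorem 1(c).* Let $Q=\langle(1+n)^4\rangle$. Hölder's inequality and (8) give $\sum_l\gamma_{kl}n_l\le CQ^{1/4}$. Atoms therefore enter level $k$ at a rate at most $CQ^{1/4}(1+n_k)$.

Each arrival raises $Q$ by at most $15(1+n_k)^3/\Omega$, and departures lower it. Until $Q$ exceeds $2Q_0$, the sum of the positive increments has drift at most a constant $C_3$ and jumps $O(\Omega^{-1/4})$. Its martingale part thus has variance $O(t\,\Omega^{-1/4})$.

With high probability, then, $Q\le2Q_0$ up to $t_0=Q_0/2C_3$. Finally, $n_0^4\le\Omega Q$. ∎

### F. Relaxation to equilibrium

*Proof of Theorem 1(b).* Let $P$ be the distribution at a time $t\ge t_1$, so that $\nu_0<b$ has probability $o(1)$. Let $\chi(\nu_0)$ be Lipschitz with values in $[0,1]$, equal to $0$ below $b/2$ and to $1$ above $b$.

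Write $n^l$ for $n$ with one atom moved from level $0$ to level $l$. For $n_0\ge b\Omega/2$, (7) gives
$$\gamma_{0l}\,n_0\ge c/x_l^2 .\tag{24}$$

*Step 1: mean occupations.* Let $\varphi$ be as in (20), and put $Y=\langle\varphi\,(n-f(1))\rangle_{>0}$. Apply (17) with
$$\alpha(n^l,n)=-\alpha(n,n^l)=\frac{\overline{\chi Y}\,\varphi_l}{\Omega\,\gamma_{0l}(1-q_l)\,n_0},$$
and $\alpha=0$ otherwise. The bar is again the mean over the two configurations.

Scattering changes $\chi Y$ by $O(1/\Omega)$, and $1-q_l\ge cx_l\ge c'h$. With (24), we find
$$\sum r\alpha=\chi Y^2+O(1/h\Omega),\qquad \sum r\alpha^2\le C(\chi Y^2+\Omega^{-2})/\Omega .$$
Hence $\mathbb EY^2\le C\mathcal E+o(1)$.

For $\nu\ge\nu_c$, the quantity $\Theta_0$ is at most $o(1)$ plus the sum of $|Y|$ over $\varphi=1,w,we^\epsilon,\psi$. For $\nu<\nu_c$ and $\nu_0\ge b$, the choice $\varphi=1$ gives $Y\le-b+o(1)$, so $\Theta_0\le C|Y|$. Using (22) with $\eta=0$, we conclude that
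$$\mathbb E\big[\Theta_0^2+\Psi+(\nu_0-\nu_{0,f})^2\big]\le C\mathcal E+o(1).\tag{25}$$

*Step 2: an inequality for one level.* Write $\operatorname{Ent}(U)=\mathbb EU\ln U-\mathbb EU\ln\mathbb EU$. For the geometric law $g(j)=(1-e^{-\epsilon})e^{-\epsilon j}$, we claim that
$$\operatorname{Ent}_g(u^2)\le\frac{16}\epsilon\sum_jg(j)(1+j)\,[u(j+1)-u(j)]^2 .\tag{26}$$

Gross's inequality [15] for the standard Gaussian reads $\operatorname{Ent}(U^2)\le2\,\mathbb E|\nabla U|^2$. For radial functions in two dimensions it becomes $\operatorname{Ent}(\tilde u^2)\le4\,\mathbb E[y\,\tilde u'(y)^2]$, where $y$ has density $e^{-y}$.

On the cell $[j\epsilon,(j+1)\epsilon]$, let $\tilde u$ equal $u(j)$ on the first half and interpolate linearly to $u(j+1)$ on the second. The first half carries at least half the cell's weight $g(j)$. The formula
$$\operatorname{Ent}(U)=\inf_{s>0}\mathbb E[U\ln(U/s)-U+s]$$
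has a nonnegative integrand, so $\operatorname{Ent}_g(u^2)\le2\operatorname{Ent}(\tilde u^2)$. Also, $\mathbb E[y\tilde u'^2]$ is at most $2/\epsilon$ times the sum in (26). This proves the claim.

*Step 3: the entropy.* From (9) and the Lipschitz bound on $\mu_C$,
$$H\le\Omega^{-1}\,\mathbb E\ln(P/g_N)+C\,\mathbb E\Psi+o(1).$$
For each $N$, regard $u=\chi\sqrt{P/g_N}$ as a function of the excited occupations. Extend it by zero where their sum exceeds $N$.

Split $\mathbb E\ln(P/g_N)$ with the weights $\chi^2$ and $1-\chi^2$. The second part is at most $o(\Omega)$, because $P\le1$ and $g_N\ge e^{-C\Omega}$. The first is at most $1+\sum_N\operatorname{Ent}_{g_N}(u^2)$, because $-\chi^2\ln\chi^2\le1$ and $\sum_ng_Nu^2\le1$.

Entropy under a product law is at most the sum of the averaged one-variable entropies. So (26) applies level by level. Its summands satisfy
$$g_N(n)\,[u(n^l)-u(n)]^2\le2\chi(n^l)^2\Big(\sqrt{P(n^l)/q_l}-\sqrt{P(n)}\Big)^2+\frac{C\,P(n)}{\Omega^2}.$$
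In $\Omega\mathcal E$, the same square has coefficient $\gamma_{0l}q_ln_0(1+n_l)$. By (24), this is at least $c(1+n_l)/\epsilon_l$ wherever $\chi(n^l)\ne0$. The remainder terms sum to $O(1/h\Omega)$. Together with (25), this proves
$$H\le C\mathcal E+o(1).$$

*Step 4: decay.* Since $\dot H\le-4\mathcal E$, we obtain $H(t)\le Ce^{-ct}+o(1)$. Integrating (25), for $t\ge t_1+1$ we have
$$\int_{t-1}^{t+1}\mathbb E(\nu_0-\nu_{0,f})^2\,ds\le CH(t-1)+o(1)\le Ce^{-ct}+o(1).$$
Let $V$ be either $\mathbb E(\nu_0-\nu_{0,f})$ or $\mathbb E(\nu_0-\nu_{0,f})_+$. It is bounded, and $\dot V\ge-C$ by (23) and convexity.

A positive value of $V$ thus persists forward in time, and a negative value persists backward. This gives $V(t)^2\le C\int_{t-1}^{t+1}|V|\,ds$. Both functions therefore decay exponentially up to $o(1)$. The identity $|y|=2y_+-y$ gives (11), after enlarging $C$ to cover earlier times. ∎

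### G. The spectrum during initiation

*Proof of Theorem 3.* Put $U=\ln(1+hn_0)$. By concavity of the logarithm,
$$\mathcal LU\le C+\sum_l\gamma_{0l}\,n_l\,\frac{1+(1-q_l)n_0}{n_0+1/h}\le C+C\sum_l\gamma_{0l}\,x_l\,n_l .\tag{27}$$
Let $\Sigma$ be the supremum in the theorem. Summing over dyadic energy shells with (8) gives $\sum_l\gamma_{0l}x_l^{1-\theta}\le C$ for $\theta<2$. Hence
$$\mathbb EU(t_1)\le U(0)+C(1+\Sigma).$$
Initially $hn_0=O(h^{1/4})$. By Theorem 1(a), $\mathbb EU(t_1)\ge(2-o(1))\ln(1/h)$. The lower bound on $\Sigma$ follows. ∎

## V. Comparison with Other Theoretical Treatments

### A. Gases in a heat bath

Levich and Yakhot [5] found an infinite condensation time for a homogeneous gas in a bath. Buffet, de Smedt and Pulé [6] proved, for a kinetic equation of this kind, that relaxation in the two-phase region is not exponential. Theorem 1 reverses both conclusions in a harmonic trap.

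The difference is visible in (27). In a box, $\gamma_{0l}x_l$ is bounded by a constant over the volume. In the trap, (7) makes it at least of order $1/\Omega x_l$.

Finite-time collapse is known for a Fokker–Planck model of the bath [16], which is a deterministic equation with local energy transfer. Master equations for sympathetic cooling in traps have been studied by microcanonical averaging or factorization [17].

Chen and Mezher [18] prove condensation of trapped bosons coupled to a radiation field, starting from Hamiltonian dynamics. They fix the trap, assume a macroscopic ground-state component initially, and take the infinite-time limit. Here the starting point is a master equation, but the band may be empty and the level spacing tends to zero.

### B. The quantum Boltzmann equation

For the homogeneous isotropic equation, finite-time condensation was proved by Lu and by Escobedo and Velázquez [7]. Cai and Lu [8] obtained algebraic convergence to equilibrium. Luo and Liu [9] extended finite-time condensation to a wider class of kernels, using a weighted sum of logarithms of low-energy populations.

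Their functional is the closest precedent for Lemma 2. The form used here is adapted to integer occupations. Spontaneous scattering exactly dominates the correction due to fluctuations, for any distribution of atoms among the levels. Lemma 3 follows the entropy method for interacting particle systems [14].

The theorems of [7–9] treat collisions within the gas, and neither imply nor follow from ours.

### C. The kinetic stage

Theorem 1 supports the picture of an initiation after a finite number of collision times. Theorem 3, however, shows that no size-independent bound $n(E)\le CE^{-5/3}$ can hold during this stage in the bath model.

The estimate (27) also holds for the rate equations of [2]. Their fitted exponent $-1.61$ therefore cannot describe initiation down to the lowest levels in the thermodynamic limit.

Svistunov's cascade [19] is driven by collisions within the band, which that model omits. Theorem 3 places no restriction on the exponent of that cascade.

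## VI. Conclusions

In a three-dimensional harmonic trap, growth and scattering from a thermal vapor produce a condensate in a time independent of its size. This holds for the master equation itself, from any initial configuration, and the subsequent relaxation is exponential. For fast scattering, (14) and (15) give the initiation time and the growth curve without fitted parameters.

Several questions remain.

i) The constants are not optimized, and we do not expect the exponent $1/8$ to be sharp. No comparison with experiment has been made.

ii) At finite $\lambda$ the initiation time is bounded, but we have not shown that it has a deterministic limit.

iii) Collisions within the band are included only in Theorem 2, and there the result concerns a narrow group of low levels.

iv) Depletion of the vapor, coherences between levels and phonon-like excitations lie outside the model. Its derivation from the Hamiltonian in the limit $h\to0$ is not addressed.
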